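\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Linear Cayley bounds and volumes]{A linear bound for Cayley decompositions and a short proof of the Haase--Nill--Payne volume bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Haase, Nill and Payne that the degree $d$ and the leading coefficient $k$ of the $h^*$-polynomial of a lattice polytope bound its normalized volume. One rounding argument, applied once, shows that the polytope is a Cayley sum of polytopes of dimension less than $4d$, where the earlier bound was quadratic in $d$. A triangulation then reduces the theorem to the classical case of fixed dimension, and gives a volume bound that is linear in $k$.
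\end{abstract}

\maketitle

\section{Introduction}

The $h^*$-polynomial $h^*_0 + h^*_1 t + \cdots + h^*_d t^d$ of an $n$-dimensional lattice polytope $P \subset \R^n$ is defined by
\[
\sum_{m \geq 0} |mP \cap \Z^n| \, t^m = \frac{h^*_0 + h^*_1 t + \cdots + h^*_d t^d}{(1-t)^{n+1}}, \qquad h^*_d \neq 0,
\]
and its degree $d \leq n$ is the degree of $P$. The coefficients are nonnegative integers, $h^*_0 = 1$, and their sum is the normalized volume $\Vol(P)$, that is, the euclidean volume multiplied by $n!$. By Ehrhart reciprocity, the first multiple of $P$ that has interior lattice points is $(n+1-d)P$, and it has exactly $h^*_d$ of them \cite{BR}. If $d = 0$ then $P$ is a unimodular simplex, so we assume $d \geq 1$ throughout.

Hensley showed that, in each fixed dimension, lattice polytopes with a given positive number of interior lattice points have bounded volume \cite{Hensley}. Batyrev conjectured that it is enough to fix the degree instead of the dimension \cite{Batyrev}, and this was proved by Haase, Nill and Payne \cite[Theorem~1.1]{HNP}.

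\begin{theorem} \label{main}
For all $d$ and $k$, the lattice polytopes of degree $d$ with $h^*_d = k$, in all dimensions together, have bounded normalized volume.
\end{theorem}

\noindent The purpose of this note is to give a simpler proof. It also improves the effective form of the theorem; see Theorem~\ref{volume bound}.

As in \cite{HNP}, we reduce to Hensley's theorem by means of Cayley sums. For lattice polytopes $P_0, \ldots, P_s$ in $\R^q$, the Cayley sum is
\[
P_0 * \cdots * P_s = \conv \big( P_0 \times 0, \ P_1 \times e_1, \ \ldots, \ P_s \times e_s \big) \subset \R^q \times \R^s,
\]
where $e_1, \ldots, e_s$ are the unit vectors. Answering a question of Batyrev and Nill \cite{BN}, Haase, Nill and Payne showed that every lattice polytope of degree $d$ is unimodularly equivalent to such a sum with $q \leq (d^2 + 19d - 4)/2$ \cite[Theorem~1.2]{HNP}. This is the main step in their proof. We prove the following stronger statement from scratch.

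\begin{theorem} \label{Cayley}
Every lattice polytope of degree $d \geq 1$ is unimodularly equivalent to a Cayley sum of lattice polytopes in $\R^q$, with $1 \leq q \leq 4d-1$.
\end{theorem}

\noindent Linear growth is the correct order, since $q \geq d$ in any such decomposition \cite{BN}, and examples of Higashitani show that $q \leq 2d$ cannot always be achieved \cite{Higashitani}. Linear bounds were known for simplices \cite{Nill} and for Gorenstein polytopes \cite[Theorem~3.1]{HNP}, and for two variants of the problem. Di Rocco, Haase, Nill and Paffenholz assume that the $\mathbb{Q}$-codegree is large, which is a stronger hypothesis \cite{DHNP}. Nill and Padrol obtain weak Cayley decompositions, which do not take the lattice into account \cite{NP}. To our knowledge, Theorem~\ref{Cayley} is the first linear bound in the general case.

We keep the framework of \cite{HNP}: we use coordinates given by an inscribed simplex, produce interior lattice points by rounding, project along a face of the simplex, and apply Hensley's theorem to a fiber. In \cite{HNP} the face is built in four stages, using Nill's theorem on simplices, four lemmas and two greedy sequences. Here it comes from a single application of Lemma~\ref{rounding}, to a generic point at which no coordinates cancel. That lemma extends Nill's bound on the support of a lattice point in the fundamental parallelepiped of a simplex \cite[Section~2]{Nill}. In the volume estimate, the Cayley trick \cite{HRS} replaces the embedding in a cube and the integration used in \cite{HNP}.

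We prove Theorem~\ref{Cayley} in Section~\ref{decompositions}, and deduce Theorem~\ref{main}, with an explicit bound, in Section~\ref{bounds}.

\section{Construction of Cayley decompositions} \label{decompositions}

Place $P$ in $\R^n \times \{1\} \subset \R^{n+1}$, and let $\sigma$ be the cone over $P$. We call the last coordinate of a point its height, so every lattice point in the interior of $\sigma$ has height at least $n+1-d$. Choose vertices $v_0, \ldots, v_n$ of $P$ that span a simplex of maximal volume, a standard device used for instance in \cite{LZ}, and write
\[
y = b_0(y) v_0 + \cdots + b_n(y) v_n
\]
for $y \in \R^{n+1}$. The support of $y$ is the set of indices $i$ with $b_i(y) \neq 0$. Replacing $v_i$ by a vertex $w$ multiplies the volume of the simplex by $|b_i(w)|$, so
\begin{equation} \label{small}
|b_i(w)| \leq 1 \quad \text{for every vertex $w$ of $P$ and every $i$.}
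\end{equation}
We will show that, after at most $4d$ of the coordinates $b_i$ are discarded, the others map $P$ onto a unimodular simplex.

\begin{proposition} \label{discard}
There is a set $J$ of at most $4d$ indices with the following properties.
\begin{enumerate}
\item[(a)] For $i \notin J$, the function $b_i$ takes integer values on $\Z^{n+1}$ and only the values $0$ and $1$ on the vertices of $P$.
\item[(b)] The support of each vertex of $P$ has at most one element outside $J$.
\end{enumerate}
\end{proposition}

\noindent The degree of $P$ enters only through the following lemma.

\begin{lemma} \label{rounding}
Let $w_1, \ldots, w_m$ be vertices of $P$, where $m \geq 0$. Let $y$ be a point of $\Z^{n+1} + \R w_1 + \cdots + \R w_m$, and let $u$ be a point of $\sigma$. Then there are at most $2d + m$ indices $i$ such that $b_i(y) \notin \Z$ or $b_i(u) < 0$.
\end{lemma}

\begin{proof}
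Choose $t_j \in [0,1]$ so that $y + \sum t_j w_j$ is a lattice point. Then so is $-y + \sum (1-t_j) w_j$. Writing $\{\,\cdot\,\}$ for the fractional part, set
\[
(c_i, c_i') = \begin{cases}
\big( \{b_i(y)\}, \, 1 - \{b_i(y)\} \big) & \text{if } b_i(y) \notin \Z, \\
(0,0) & \text{if } b_i(y) \in \Z \text{ and } b_i(u) < 0, \\
(1,1) & \text{otherwise.}
\end{cases}
\]
Since $c_i \equiv b_i(y)$ and $c_i' \equiv -b_i(y)$ modulo $\Z$, both
\[
p = \sum t_j w_j + \sum c_i v_i \quad \text{and} \quad p' = \sum (1-t_j) w_j + \sum c_i' v_i
\]
are lattice points. For small $\varepsilon > 0$, all the numbers $c_i - \varepsilon b_i(u)$ are positive, so $\sum c_i v_i - \varepsilon u$ is in the interior of $\sigma$. Adding $\varepsilon u + \sum t_j w_j \in \sigma$ shows that $p$ is in the interior of $\sigma$, and the same argument applies to $p'$. Therefore the sum of their heights, $m + \sum (c_i + c_i')$, is at least $2(n+1-d)$. Equivalently,
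\[
\sum_{i=0}^n (2 - c_i - c_i') \ \leq \ 2d + m.
\]
Each index that we are counting contributes $1$ or $2$ to this sum, and every other index contributes $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{discard}]
Choose a set of $m$ vertices $w_1, \ldots, w_m$ of $P$, with $m \geq 0$ as large as possible, such that the union $A$ of their supports has at least $2m$ elements. Then
\begin{equation} \label{one}
\text{the support of each vertex of $P$ has at most one element outside $A$,}
\end{equation}
since a vertex with two such elements could be added to the set. Let
\begin{align*}
B &= \{ i \notin A \, : \, b_i(\Z^{n+1}) \not\subset \Z \}, \\
C &= \{ i \notin A \cup B \, : \, b_i(w) < 0 \text{ for some vertex $w$ of $P$} \},
\end{align*}
and $J = A \cup B \cup C$. Then (a) follows from (\ref{small}), and (b) follows from (\ref{one}). To bound $|J|$, we choose points $u$ and $y$ for Lemma~\ref{rounding}.

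For each $i \in C$, pick a vertex $u_i$ with $b_i(u_i) < 0$, and let $u = \sum_{i \in C} u_i \in \sigma$. By (\ref{one}), we have $b_i(u) = b_i(u_i) < 0$ for all $i \in C$.

For each $i \in B$, the function $b_i$ induces a nonzero homomorphism from the finite group $\Z^{n+1} / (\Z v_0 + \cdots + \Z v_n)$ to $\R/\Z$, whose kernel contains at most half of the group. Averaging over the group, as in Plotkin's bound for codes, gives a lattice point $z$ such that $b_i(z) \notin \Z$ for at least half of the indices $i \in B$. Now the linear form $b_i$ is nonzero on $\R w_1 + \cdots + \R w_m$ exactly when $i \in A$. So if $y$ is the sum of $z$ and a generic point of this subspace, then $b_i(y) \notin \Z$ for all $i \in A$, and $b_i(y) = b_i(z)$ for all $i \in B$.

Lemma~\ref{rounding} gives
\[
|A| + \frac{|B|}{2} + |C| \ \leq \ 2d + m \ \leq \ 2d + \frac{|A|}{2},
\]
and hence $|J| \leq |A| + |B| + 2|C| \leq 4d$.
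\end{proof}

\begin{proof}[Proof of Theorem~\ref{Cayley}]
Let $q = \min(n, 4d-1)$ and $s = n - q$, and number the $v_i$ so that $J \subset \{0, \ldots, q\}$. By Proposition~\ref{discard}, the map $\pi = (b_{q+1}, \ldots, b_n)$ sends $\Z^n \times \{1\}$ to $\Z^s$, and sends each vertex of $P$ to one of $0, e_1, \ldots, e_s$. Moreover, $\pi(v_0) = 0$ and $\pi(v_{q+i}) = e_i$. So if we take $v_0$ as the origin of $\Z^n \times \{1\}$, then $\pi$ is a surjection of lattices, and in a suitable basis it is the projection $\Z^q \times \Z^s \rightarrow \Z^s$. In these coordinates, $P$ is the Cayley sum of its faces over $0, e_1, \ldots, e_s$.
\end{proof}

\section{Bounds for the normalized volume} \label{bounds}

We use Hensley's theorem in the effective forms due to Lagarias and Ziegler \cite[Theorem~1]{LZ} and Pikhurko \cite{Pikhurko}, which are also the ones used in \cite{HNP}. Together they say that a $q$-dimensional lattice polytope with exactly $k \geq 1$ interior lattice points has normalized volume at most
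\[
H(q,k) = q! \cdot k \cdot \min \Big( \big(7(k+1)\big)^{q \cdot 2^{q+1}}, \ (8q)^q \, 15^{q \cdot 2^{2q+1}} \Big).
\]
Note that $H$ is increasing in both arguments. Theorem~\ref{main} is a consequence of the following explicit statement.

\begin{theorem} \label{volume bound}
If $P$ has degree $d \geq 1$ and $h^*_d = k$, then $\Vol(P) \leq H(4d-1, k)$.
\end{theorem}

\noindent In this notation, the bound in \cite[Theorem~4.1]{HNP} is $N! \cdot \big(N \cdot H(N,k)\big)^N$, with $N = (d^2 + 19d - 4)/2$. Since $4d - 1 < N$, Theorem~\ref{volume bound} is stronger for all $d$ and $k$. For fixed $d$ it grows linearly in $k$, rather than like $k^N$. Much smaller linear bounds for trinomial $h^*$-polynomials were recently found by Tsuchiya \cite{Tsuchiya}.

We first describe the fibers of a Cayley sum $P = P_0 * \cdots * P_s \subset \R^q \times \R^s$ of dimension $q + s$. Let $\lambda_0, \ldots, \lambda_s$ be positive integers with sum $r$, and let $\lambda = (\lambda_1, \ldots, \lambda_s)$. The fiber of $rP$ over $\lambda$ is the Minkowski sum $\lambda_0 P_0 + \cdots + \lambda_s P_s$. Since $\lambda$ is in the interior of the image of $rP$ in $\R^s$, this fiber meets the interior of $rP$. It is therefore $q$-dimensional, and
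\begin{equation} \label{fiber}
x \text{ is interior to } \lambda_0 P_0 + \cdots + \lambda_s P_s \iff (x, \lambda) \text{ is interior to } rP.
\end{equation}
The next lemma is a standard consequence of the Cayley trick \cite{HRS}. We include a direct proof.

\begin{lemma} \label{Minkowski}
With $P$ as above, $\Vol(P) \leq \Vol(P_0 + \cdots + P_s)$, where the volumes are normalized in dimensions $q+s$ and $q$, respectively.
\end{lemma}

\begin{proof}
Triangulate $P$ using only its vertices. Each full-dimensional simplex $T$ of the triangulation is a Cayley sum $T_0 * \cdots * T_s$ of nonempty lattice simplices $T_i \subset P_i$. The polytopes $T_0 + \cdots + T_s$ lie in $P_0 + \cdots + P_s$, and their interiors are pairwise disjoint, by (\ref{fiber}) applied to each $T$ with all $\lambda_i = 1$. So it is enough to prove the lemma for $T$.

Translating the $T_i$ changes $T$ by a translation and a shear, and so changes neither volume. We may therefore assume that $0$ is a vertex of every $T_i$. Then the vertices of $T$ are $(0,0), (0,e_1), \ldots, (0,e_s)$ and $q$ further points, whose components in $\R^q$ we call $a_1, \ldots, a_q$. Hence $\Vol(T) = |\det(a_1, \ldots, a_q)|$. This is also the normalized volume of $\conv(0, a_1, \ldots, a_q)$, which is contained in $T_0 + \cdots + T_s$.
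\end{proof}

\begin{proof}[Proof of Theorem~\ref{volume bound}]
By Theorem~\ref{Cayley}, we may assume that $P = P_0 * \cdots * P_s$, with $P_i \subset \R^q$ and $1 \leq q \leq 4d - 1$. Let $r = n + 1 - d$, and let $(x, \lambda)$ be one of the $k$ interior lattice points of $rP$. Then $\lambda_1, \ldots, \lambda_s$ and $\lambda_0 = r - (\lambda_1 + \cdots + \lambda_s)$ are positive integers, so the lattice polytope
\[
Q = \lambda_0 P_0 + \cdots + \lambda_s P_s
\]
contains a translate of $P_0 + \cdots + P_s$. By (\ref{fiber}), $Q$ has at least one and at most $k$ interior lattice points. Lemma~\ref{Minkowski} now gives
\[
\Vol(P) \ \leq \ \Vol(Q) \ \leq \ H(q,k) \ \leq \ H(4d-1, k). \qedhere
\]
\end{proof}

\end{document}
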